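\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand\I{\mathscr I}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\hX{\widehat X}
\newcommand\hP{\widehat{\mathbb P}}
\newcommand\rk{\operatorname{rank}}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Slope instability by linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Stoppa and Tenni gave a criterion, in terms of subbundles, for the slope instability of complete intersections in a projective bundle over a curve of large genus. We give a short proof without test configurations: projecting from the subbundle yields the Ross--Thomas slope in closed form, and with it an explicit genus bound. We also determine when the parameters in their statement respect the Seshadri bound.
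\end{abstract}
\maketitle

\section{Introduction}
Fix a normal complex projective variety $X$ of dimension $n$, an ample $\Q$-line bundle $L$ and a closed subscheme $Z\subset X$. The expansion
\[\chi(L^k\otimes\I_Z^{kx})=\alpha_0(x)k^n+\alpha_1(x)k^{n-1}+O(k^{n-2}),\]
for rational $x>0$ and large divisible $k$, defines two polynomials $\alpha_0,\alpha_1$. Following Ross and Thomas \cite{rt_diff,rt_alg}, $Z$ \emph{slope-destabilises} $(X,L)$ if
\begin{equation}\label{destab}
\mu_c(Z,L):=\frac{\int_0^c\left(\alpha_1+\frac12\alpha_0'\right)dx}{\int_0^c\alpha_0\,dx}\ >\ \mu(X,L):=\frac{\alpha_1(0)}{\alpha_0(0)}
\end{equation}
for some $0<c\le\epsilon(Z,L)$. Here the Seshadri constant $\epsilon(Z,L)$ is the largest $c$ such that $L-cD$ is nef on the blowup of $X$ along $Z$, with $D$ the exceptional divisor. The inequality \eqref{destab} itself makes sense whenever its denominators are nonzero.

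A slope unstable manifold is K-unstable, so by \cite{don} it has no constant scalar curvature K\"ahler metric in $c_1(L)$. This obstruction was applied to projective bundles in \cite{rt_diff}, and to surfaces of general type by Ross \cite{ross} and Panov--Ross \cite{pr}. Stoppa and Tenni \cite{st} then found a large supply of examples, in the following setting.

\medskip
Take a vector bundle $E$ on a smooth projective curve $C$ of genus $g$, with bundle of lines $\pi\colon\PP(E)\to C$, and suppose that $\OO_{\PP(E)}(1)$ is globally generated. Let $X\subset\PP(E)$ be a normal complete intersection of divisors in $|\OO_{\PP(E)}(m_i)|$, $i=1,\dots,r$. Since $\OO_{\PP(E)}(1)$ is nef and $\pi$-ample, each ample $\Q$-divisor $A$ on $C$ gives a polarisation
\[\LL_A=(\OO_{\PP(E)}(1)\otimes\pi^*A)|_X.\]

\begin{defn}[\cite{st}]
For a subbundle $F\subset E$ of rank greater than $r$ put
\[\mu^r(F)=\frac{\deg F}{\rk F-r}.\]
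Call $X$ \emph{general with respect to} $F$ if $\PP(F)\cap X$ has codimension $r$ in $\PP(F)$.
\end{defn}

A generic choice of the $r$ divisors has this property, because they move in base point free systems. We reprove the main theorem of \cite{st}, in effective form.

\begin{thm}\label{main}
Let $F\subset E$ be a subbundle with $\rk F>r$ and $\mu^r(F)>\mu^r(E)$. Let $X$ be general with respect to $F$, and put $Z=\PP(F)\cap X$. If
\[g>\frac12(\rk E-r)(\deg E)^2\sum_{i=1}^r(m_i-1),\]
then $\mu_c(Z,\LL_A)>\mu(X,\LL_A)$ for $A\approx0$ and $c\approx1$.
\end{thm}

The genus bound is controlled by $r$, $\max_i m_i$, $\rk E$ and $|\mu(E)|$, so it has the uniformity required in \cite{st}. It does not involve $F$.

The conclusion is phrased in \cite{st} by saying that $Z$ slope-destabilises for $A\approx0$, $c\approx1$. This presupposes that such $c$ do not exceed the Seshadri constant, a point which enters there as a semi-ampleness assertion in the comparison lemma of Section 2. It is not automatic, and the next statement settles it.

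\begin{prop}\label{range}
Keep the hypotheses of Theorem \ref{main}, and put $Q=E/F$.
\begin{enumerate}
\item If $Q^*$ is nef, for instance if $Q$ is semistable, then $\epsilon(Z,\LL_A)\ge1$. Thus $Z$ slope-destabilises $(X,\LL_A)$ for $A\approx0$ and $c\le1$ close to $1$.
\item If $Q^*$ is not nef, then $c>\epsilon(Z,\LL_A)$ for $A\approx0$, $c\approx1$. However, \textup{(1)} applies to the same $X$ and a larger subbundle $F'\supset F$.
\end{enumerate}
In both cases $(X,\LL_A)$ is slope unstable for $A\approx0$.
\end{prop}

The proof in \cite{st} degenerates $X$ to a relative cone. It obtains the $g$-derivative of the Donaldson--Futaki invariant from a weight decomposition, a Koszul resolution and several binomial identities. It then returns to \eqref{destab} through two results of Ross and Thomas, one comparing test configurations under contraction and one relating slopes to Donaldson--Futaki invariants. Among related works, Arezzo and Della Vedova \cite{adv} derive general formulae for Futaki invariants of complete intersections from equivariant Riemann--Roch, and K-unstable complete intersections appear in Isopoussu's thesis on flag bundles \cite{iso}.

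We simply evaluate \eqref{destab}, starting from the description of $\alpha_0,\alpha_1$ as intersection numbers on the blowup \cite[Section 3]{rt_diff}. The observation is that the segment of classes over which one integrates, for $A=0$ and $c=1$, joins the hyperplane class of $\PP(E)$ to that of $\PP(Q)$. The mixed intersection numbers of these two classes can be read off from dimensions, and the integrals just add them up. The outcome is the exact formula \eqref{formula}.

The proofs occupy Section \ref{proof}. In Section \ref{examples} we apply the formula to the conic bundles of \cite{st}, and show that the passage from $F$ to $F'$ cannot be avoided.

\medskip
\noindent\textbf{Notation.} Divisors and line bundles are identified with their rational cohomology classes, and pullbacks are suppressed. A bundle $V^*$ is nef if $\OO_{\PP(V)}(1)$ is. ``For $A\approx0$, $c\approx1$'' means for all ample $A$ and all $c$ with $(\deg A,c)$ in some neighbourhood of $(0,1)$. References to \cite{st} are to the arXiv version.

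\section{Main result}\label{proof}
In the situation of Theorem \ref{main} set $Q=E/F$, $n=\dim X=\rk E-r$ and
\[q=\rk Q,\quad a=\deg E^*,\quad b=\deg Q^*,\quad m=\prod m_i,\quad \sigma=\sum(m_i-1).\]
Then $0<q<n$ and $\dim Z=n-q$. As $\mu^r(E)=-a/n$ and $\mu^r(F)=(b-a)/(n-q)$, the hypothesis on $F$ says that $nb>qa$. Also $a-b=\deg F^*\ge0$, since $\OO_{\PP(F)}(1)$ is globally generated. So $na>qa$, which forces $a>0$, and we have
\begin{equation}\label{signs}
nb-qa\ge1,\qquad 1\le b\le a.
\end{equation}

Let $\hP$ be the blowup of $\PP(E)$ along $\PP(F)$. Write $D$ for its exceptional divisor, $H$ for the class of $\OO_{\PP(E)}(1)$ and $\phi$ for the class of a fibre over $C$. Linear projection from $\PP(F)$ is a morphism $\hP\to\PP(Q)$ over $C$, under which $\OO_{\PP(Q)}(1)$ pulls back to
\[G=H-D.\]
The preimage $\hX\subset\hP$ of $X$ is cut out by $r$ equations, and meets $D$ in dimension $(n-q)+(q-1)=n-1$. It is therefore a complete intersection with no component, embedded or not, inside $D$. So it is the blowup of $X$ along $Z$, and by adjunction its canonical class is
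\[K=(\sigma-n)H+(2g-2+a)\phi+(q-1)D.\]
For $kx\gg0$ we have $\chi(L^k\otimes\I_Z^{kx})=\chi(\hX,k(L-xD))$ \cite[Lemma 5.4.24]{laz}. Riemann--Roch holds in its usual form on a complete intersection in a smooth variety \cite[Corollary 18.3.1]{ful}, and gives
\begin{equation}\label{rr}
\alpha_0(x)=\frac{(L-xD)^n}{n!},\qquad \alpha_1(x)=-\frac{K\,(L-xD)^{n-1}}{2(n-1)!}.
\end{equation}
Here and below products are taken on $\hX$. For $L=\LL_A=H+(\deg A)\phi$ these are polynomials in $x$ and $\deg A$, and we use them also at $A=0$.

\begin{lem}\label{table}
The mixed intersection numbers of $H$ and $G$ are
\[H^{n-i}G^i=\begin{cases}ma&i<q,\\ mb&i=q,\\ 0&i>q,\end{cases}
\qquad\qquad
H^{n-1-i}G^i\phi=\begin{cases}m&i<q,\\ 0&i\ge q.\end{cases}\]
\end{lem}
\begin{proof}
For $i=0$ these are the degrees $H^n=ma$ and $H^{n-1}\phi=m$ of $X\subset\PP(E)$. If $0<j<q$, the product of $D^j$ with $n-j$ divisors from $X$ vanishes, because $D$ maps to $Z$ and $\dim Z<n-j$. So for $i<q$ we may replace $G=H-D$ by $H$. The remaining cases follow from the relations $G^q=b\,G^{q-1}\phi$ and $G^{q+1}=G^q\phi=0$, which hold on the $q$-dimensional variety $\PP(Q)$.
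\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A=0$ and $c=1$. Since $H-xD=(1-x)H+xG$,
\[(j+1)\int_0^1(H-xD)^j\,dx=H^j+H^{j-1}G+\dots+G^j.\]
Let $\Gamma$ be this sum for $j=n-1$. By Lemma \ref{table},
\[\phi\,\Gamma=mq,\qquad H\Gamma=m(qa+b),\qquad D\Gamma=H^n-G^n=ma.\]
Integrating \eqref{rr} therefore gives
\begin{align*}
(n+1)!\int_0^1\alpha_0\,dx&=H\Gamma+G^n=m(qa+b),\\
-2\,n!\int_0^1\left(\alpha_1+\tfrac12\alpha_0'\right)dx&=(K+D)\Gamma=m(\sigma-n)(qa+b)+2mq(g-1+a).
\end{align*}
At $x=0$, using $(q-1)DH^{n-1}=0$, we have
\[n!\,\alpha_0(0)=ma,\qquad -2(n-1)!\,\alpha_1(0)=m(\sigma-n-1)a+2m(g-1+a).\]
Hence
\begin{align*}
\mu_1(Z,H)&=\frac{(n+1)(n-\sigma)}2-(g-1+a)\frac{(n+1)q}{qa+b},\\
\mu(X,H)&=\frac{n(n+1-\sigma)}2-(g-1+a)\frac na,
\end{align*}
and subtracting,
\begin{equation}\label{formula}
\mu_1(Z,H)-\mu(X,H)=\frac{(g-1+a)(nb-qa)}{a(qa+b)}-\frac\sigma2.
\end{equation}
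By \eqref{signs} the first fraction has numerator at least $g$ and denominator at most $(q+1)a^2\le na^2$. So \eqref{formula} is positive when $g>na^2\sigma/2$, which is our assumption. Finally, both sides of \eqref{destab} are rational functions of $(\deg A,c)$, and we have just seen that their denominators are nonzero at $(0,1)$. The strict inequality thus persists for $A\approx0$, $c\approx1$.
\end{proof}

It remains to compare $c$ with the Seshadri constant.

\begin{proof}[Proof of Proposition \ref{range}]
(1) If $Q^*$ is nef then so is $\LL_A-D=G+(\deg A)\phi$, that is, $\epsilon(Z,\LL_A)\ge1$. This covers semistable $Q$, since $b>0$ and a semistable bundle of nonnegative degree on $C$ is nef \cite[Section 6.4]{laz}.

(2) The fibres of $\hP\to\PP(Q)$ are projective spaces of dimension $\rk F>r$, so $\hX$ meets each of them. If $Q^*$ is not nef, it follows that $G$ is not nef on $\hX$. Neither are the nearby classes $\LL_A-cD$, which proves the first claim.

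For the second we arrange a semistable quotient, a device familiar from the case of projective bundles \cite[Section 5]{rt_diff}. Let $(Q')^*\subset Q^*$ be the first term of the Harder--Narasimhan filtration, and let $F'=\ker(E\to Q')\supset F$. Then $(Q')^*$ is semistable of slope at least $b/q>a/n$, so $\mu^r(F')>\mu^r(E)$. The genus bound is unchanged, and we need only check that $X$ is general with respect to $F'$.

Let $f,f'$ be the ranks of $F,F'$, and let $W$ be a component of $\PP(F')\cap X$. A nonempty fibre of $W\to C$ has dimension at least $f'-1-r\ge f'-f$. It therefore meets $\PP(F)$, which is fibrewise linear of codimension $f'-f$ in $\PP(F')$. Thus
\[\dim W\le\dim(W\cap\PP(F))+f'-f\le\dim Z+f'-f=f'-r.\qedhere\]
\end{proof}

\section{Two examples}\label{examples}
Let $C$ be hyperelliptic, with $B$ the line bundle of its degree $2$ pencil. In both examples $X$ is a general member of $|\OO_{\PP(E)}(2)|$, so $r=\sigma=1$ and $m=2$.

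\medskip
The conic bundles of \cite[Section 3]{st} arise from $F=\OO_C\oplus B^{-1}$ and $E=F\oplus N^{-1}$, where $N$ is a globally generated line bundle of degree $d>2$. Here $Q^*=N$ is nef and $(n,q,a,b)=(2,1,d+2,d)$, so \eqref{formula} becomes
\[\mu_1(Z,H)-\mu(X,H)=\frac{g(d-2)-4(d+1)}{2(d+1)(d+2)}.\]
Thus $Z$ slope-destabilises for $A\approx0$ as soon as $g>4+12/(d-2)$. In particular $g>16$ works for every $d$, which is the bound announced at the end of \cite{st}.

\medskip
Now keep $F=\OO_C\oplus B^{-1}$, and use the inclusion $B^{-1}\subset\OO_C^{\oplus2}$ given by the pencil to embed
\[F\subset\OO_C^{\oplus3}\subset E=\OO_C^{\oplus3}\oplus B^{-4}.\]
We have $\mu^1(F)=-2>-8/3=\mu^1(E)$, so Theorem \ref{main} applies for all large $g$. But $Q^*=B^{-1}\oplus B^4$ is not nef.

\begin{prop}
In the second example, for any $g$ and for $A\approx0$, inequality \eqref{destab} fails for every $0<c\le\epsilon(Z,\LL_A)$.
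\end{prop}
\begin{proof}
Put $t=\deg A$. The variety $X$ meets $\PP(\OO_C^{\oplus3})=C\times\PP^2$ in the product of $C$ with a conic. For a general point $p$ of the conic, the curve $C\times\{p\}\subset X$ has $\LL_A$-degree $t$ and meets $Z$ in a divisor of $|B|$. Hence $\epsilon(Z,\LL_A)\le t/2$.

Here $(n,q,a,b)=(3,2,8,6)$. The product of $D$ with two divisors from $X$ vanishes, and Lemma \ref{table} gives $\LL_AD^2=-4-2t$. So \eqref{rr} yields
\[\alpha_1(x)+\tfrac12\alpha_0'(x)-\mu(X,\LL_A)\,\alpha_0(x)=-(4+2t)x+O(x^2),\]
uniformly for $0\le t\le1$. For small $t$ this is negative on $(0,t/2]$, and integrating proves the claim.
\end{proof}

So if the statement in \cite{st} is read as including the bound $c\le\epsilon(Z,\LL_A)$, it needs the qualification made in Proposition \ref{range}. The variety in this example is still slope unstable for large $g$, by that proposition with $F'=\OO_C^{\oplus3}$.

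\end{document}
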